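\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sigmav}{\check{\Sigma}}
\newcommand{\Deltav}{\check{\Delta}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
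\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title{Tropical periods of Calabi--Yau hypersurfaces\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamamoto expressed the limit of the residual variation of Hodge structure of a degenerating toric Calabi--Yau hypersurface through the radiance obstruction of an integral affine sphere $B$. His result rests on an embedding of the ambient cohomology ring of the mirror hypersurface into the cohomology of $B$. We give a short proof. The embedding comes from one exact sequence, its intersection numbers are volumes, and its kernel is found by a degree estimate in a Koszul complex. We also make precise the roles of torsion and of the leading coefficients of the family.
\end{abstract}

\section{Introduction}\label{sc:intro}

A degeneration with unipotent monodromy leaves a polarized logarithmic Hodge structure (PLH) on the standard log point \cite{KU09}. For toric Calabi--Yau hypersurfaces, Yamamoto \cite{Yam22} computed the residual part of this PLH from the dual intersection complex of the toric degeneration. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Yam22}.

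We fix the following data. Let $M$ and $N$ be dual lattices of rank $d+1 \geq 2$, and let $\Delta \subset M_\bR$ and $\Deltav \subset N_\bR$ be polar dual reflexive polytopes. Let $\Sigmav$ and $\Sigma$ be unimodular fans with fan polytopes $\Delta$ and $\Deltav$, refining the fans over their faces. The primitive generators of the rays of $\Sigmav$ form the set $A := (\Delta \cap M) \setminus \{0\}$. Let $\varphi$ be the piecewise linear function on $\Sigmav$ that equals $1$ on $A$, and let $h$ be a strictly convex piecewise linear function on $\Sigmav$ such that $h - \varphi$ is convex. The boundary $B$ of the polytope
\[
P := \{ n \in N_\bR \mid \la m, n \ra \geq -h(m) \text{ for all } m \in A \}
\]
carries an integral affine structure with singularities \cite{Gro05}. We write $\iota \colon B_0 \hookrightarrow B$ for its smooth locus, $\cT_\bZ \subset \cT_\bR \subset \cT_\bC$ for the local systems of tangent vectors, and $c_B \in H^1(B, \iota_\ast \cT_\bR)$ for the radiance obstruction. Cup and wedge products make
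\[
H^\bullet(B, \iota_\ast \Wedge^\bullet \cT_\bZ) := \bigoplus_i H^i(B, \iota_\ast \Wedge^i \cT_\bZ)
\]
a commutative graded ring. Using one orientation of $B$ twice identifies its part of degree $d$ with $\bZ$. We denote this identification by $\int_B$.

Let $X$ be the toric manifold of $\Sigmav$, with toric divisors $D_m$ $(m \in A)$. Let $Y \subset X$ be a smooth anticanonical hypersurface, and $H^\bullet_\amb(Y, \bZ)$ the image of $H^\bullet(X, \bZ)$ in $H^\bullet(Y, \bZ)$. A subscript $\mathrm{f}$ denotes the quotient by torsion.

\begin{theorem}\label{th:1}
There is a graded ring homomorphism
\[
\psi \colon H^\bullet_{\amb, \mathrm{f}}(Y, \bZ) \to H^\bullet_{\mathrm{f}}(B, \iota_\ast \Wedge^\bullet \cT_\bZ)
\]
with the following properties.
\begin{enumerate}
\item It is injective, and $\int_B \psi(\alpha) = \int_Y \alpha$ for every $\alpha \in H^{2d}_{\amb, \mathrm{f}}(Y, \bZ)$.
\item One has $c_B = \sum_{m \in A} h(m) \psi(D_m)$.
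\end{enumerate}
\end{theorem}

We turn to periods. Let $f = \sum_{m \in \Delta \cap M} k_m x^m$ be a Laurent polynomial whose coefficients are convergent Laurent series in $q$, with $\operatorname{val}(k_m) = h(m)$. For small $q \neq 0$ it defines a smooth hypersurface $V_q$ in the toric manifold of $\Sigma$. The residual variation of Hodge structure of $\{V_q\}$ extends to a logarithmic variation of polarized Hodge structure (LVPH) on a disk around $q = 0$.

Let $H_\psi = \bigoplus_i H^i_\psi$ be the image of $\psi \otimes \bC$. Let $H_{\psi, \bZ} \subset H_\psi$ be the image of the lattice
\begin{equation}\label{eq:lattice}
H_{A, \bZ} := \left\{ (\tpi)^{-d}\, \widehat{\Gamma}_Y \cup (\tpi)^{\deg/2} \operatorname{ch}(\mathcal{E}|_Y) \;\middle|\; \mathcal{E} \in K(X) \right\},
\end{equation}
where $\widehat{\Gamma}_Y$ is the Gamma class.

\begin{definition}\label{df:period}
The \emph{tropical period of $B$ with twist $\theta \in H^1_\psi$} consists of
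\begin{itemize}
\item the local system $\exp(-c_B \log q - \theta) H_{\psi, \bZ} \subset \bC[\log q] \otimes H_\psi$, which has stalk isomorphic to $H_{\psi, \bZ}$ and monodromy $\exp(-\tpi\, c_B)$,
\item the pairing $Q(\alpha, \beta) := (\tpi)^d (-1)^i \int_B \alpha \wedge \beta$ for $\alpha \in H^i_\psi$, and
\item the filtration $\mathscr{F}^p := \bC[\log q] \otimes \bigoplus_{i \leq d-p} H^i_\psi$.
\end{itemize}
\end{definition}

The twist affects only the identification of the $\bC[\log q]$-span of the local system with $\bC[\log q] \otimes H_\psi$. Let $\lambda_m \in \bC^\times$ be the leading coefficient of $-k_m/k_0$, and put $\theta_f := \sum_{m \in A} (\log \lambda_m) \psi(D_m)$ for any branches of the logarithms.

\begin{theorem}\label{th:2}
The restriction of the above LVPH to $q = 0$ is isomorphic to the tropical period of $B$ with twist $\theta_f$. In particular, this tropical period is a PLH.
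\end{theorem}

Two details of the formulation differ from \cite{Yam22}, and both are necessary. First, Theorem \ref{th:1} is stated there for $H^\bullet_\amb(Y, \bZ)$, which the proof identifies with $H^\bullet(X, \bZ)/\Ann[Y]$. The latter is the ring $H^\bullet_{\amb, \mathrm{f}}(Y, \bZ)$ of our statement. The former can have torsion, and then it has no such embedding (Example \ref{eg:torsion}). Second, the identification that we record by $\theta$ is left implicit in \cite{Yam22}. One can take $\theta = 0$ when all $\lambda_m$ equal $1$, but not in general (Remark \ref{rm:twist}).

Most of the work in \cite{Yam22} lies in Theorem \ref{th:1}. There the map $\psi$ is defined by explicit \v{C}ech cocycles, and their products are evaluated by a case analysis. The kernel is then found by a dimension count, which uses logarithmic Hodge groups and their base change \cite{GS10, FFR21} and the mirror duality of Hodge numbers \cite{BB96}. That count also applies the hard Lefschetz theorem to $[Y]$, which in general is only nef and big. We obtain the same map from a connecting homomorphism, and compute both its products and its kernel directly on $B$. The only substantial inputs are the decomposition and hard Lefschetz theorems for fans, and the description of $H^\bullet_\amb(Y, \bC)$ as a quotient ring. As in \cite{Yam22}, Theorem \ref{th:2} then follows from Iritani's mirror theorem \cite{Iri11}.

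Several of our ideas have precedents. Borisov \cite{Bor14} used degree bounds in the intersection cohomology of fans to prove vanishing for a Koszul complex attached to dual cones, and Lemma \ref{lm:vanish} uses the same mechanism. The complex in its proof was suggested by the skeleta of affine hypersurfaces in \cite{RSTZ14}. The cocycle in Lemma \ref{lm:volume} is the eigenwave of \cite{MZ14}, which is compared with $c_B$ in \cite{Yam21}. A mirror theorem for tropical homology is proved combinatorially in \cite{MR24}. That periods depend on leading coefficients is known from \cite{RS20, Yam22b}; the latter also determines the PLH for curves.

Section \ref{sc:sphere} recalls the affine structure on $B$, and Section \ref{sc:proof1} proves Theorem \ref{th:1}. Sections \ref{sc:log} and \ref{sc:mirror} state what we need from logarithmic Hodge theory and mirror symmetry. Section \ref{sc:periods} proves Theorem \ref{th:2}.

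\section{Integral affine spheres and radiance obstructions}\label{sc:sphere}

For $m \in A$, let $P_m$ be the facet of $P$ on which $\la m, - \ra = -h(m)$. For $b \in B$, put $\sigma(b) := \{ m \in A \mid b \in P_m \}$. This set spans a cone of $\Sigmav$, so it is part of a basis of $M$.

We recall the construction of \cite[Section 3]{Gro05}. One has $P = \Deltav + P'$, where $P'$ is the Newton polytope of $h - \varphi$. A good subdivision in the sense of \cite[Definition 3.8]{Gro05} divides $B$ into cells. Each cell is the Minkowski sum of a simplex of $\partial \Deltav$ that spans a cone of $\Sigma$ and a polytope in $P'$, compatibly with passing to faces. Thus a vertex $w$ has a summand $v(w)$ that is a primitive generator of a ray of $\Sigma$. Let $W_w$ be the open star of $w$ in the barycentric subdivision. The set $B_0$ is covered by two kinds of charts:
\begin{itemize}
\item the interiors of the maximal cells, with the affine structures of the facets $P_m$;
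\item the sets $W_w$, with the projections $W_w \to N_\bR / \bR v(w)$.
\end{itemize}

For a primitive generator $v$ of a ray of $\Sigma$, let $Z_v$ be the union of the closures of the $W_w$ with $v(w) = v$. Put $\mu(b) := \{ v \mid b \in Z_v \}$. Then
\begin{equation}\label{eq:dual}
\mu(b) \text{ is linearly independent, and } \la m, v \ra = -1 \text{ for } m \in \sigma(b),\ v \in \mu(b).
\end{equation}
Indeed, let $b$ be interior to the barycentric simplex of a flag of cells $\tau_0 \prec \cdots \prec \tau_k$. Then $\mu(b)$ consists of the $v(w)$ for the vertices $w$ of $\tau_0$, so it spans a cone of $\Sigma$. If $b \in P_m$, then each such $w$ minimizes $m$ on $P$. Hence its summand $v(w)$ minimizes $m$ on $\Deltav$, where the minimum is $-1$.

A vector field on an open subset of $B_0$ is a \emph{flat section of the affine tangent bundle} if in each chart it has locally the form $y \mapsto p - y$ with $p$ constant. Given an open cover $\{U_j\}$ of $B$ and such sections $s_j$ on $U_j \cap B_0$, the \emph{radiance obstruction} $c_B$ is the class of the \v{C}ech cocycle $s_k - s_j$ \cite{GH84}.

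\section{Proof of Theorem \ref{th:1}}\label{sc:proof1}

Consider the exact sequence of sheaves on $B$
\begin{equation}\label{eq:ses}
0 \to \Lambda \to N \to \bigoplus_{m \in A} \bZ_{P_m} \to 0, \qquad n \mapsto (\la m, n \ra)_m,
\end{equation}
in which $\Lambda_b = \sigma(b)^\perp$. A local section of $\Lambda$ is a constant vector tangent to the nearby facets, so it is parallel in both kinds of charts. This gives maps $\Wedge^i \Lambda \to \iota_\ast \Wedge^i \cT_\bZ$.

Let $\delta \colon \bigoplus_m \bZ x_m \to H^1(B, \Lambda)$ be the connecting homomorphism of \eqref{eq:ses}, where $x_m$ is the section $1$ of $\bZ_{P_m}$. It kills $\sum_m \la m, n \ra x_m$ for every $n \in N$. The class $\delta(x_m)$ is supported on $P_m$, so a product $\delta(x_{m_1}) \cdots \delta(x_{m_k})$ vanishes whenever $P_{m_1} \cap \cdots \cap P_{m_k} = \emptyset$. These are the defining relations of $H^\bullet(X, \bZ)$ \cite[Theorem 10.8]{Dan78}. Therefore $D_m \mapsto -\delta(x_m)$ defines a ring homomorphism
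\[
\tilde{\psi} \colon H^\bullet(X, \bZ) \to \bigoplus_i H^i(B, \Wedge^i \Lambda) \to H^\bullet(B, \iota_\ast \Wedge^\bullet \cT_\bZ).
\]
For a piecewise linear function $g$ on $\Sigmav$, put $\omega_g := \sum_m g(m) D_m$.

\begin{lemma}\label{lm:volume}
One has $\tilde{\psi}(\omega_h) = c_B$, and $\int_B \tilde{\psi}(\alpha) = \int_Y \alpha$ for all $\alpha \in H^{2d}(X, \bR)$.
\end{lemma}

\begin{proof}
For a proper face $G$ of $P$, let $U_G$ be the open star of its barycenter in the barycentric subdivision of $\partial P$. It meets only the facets that contain $G$. Let $g$ be strictly convex on $\Sigmav$, let $P^g$ be its polytope, and let $p_G$ be the barycenter of the face of $P^g$ corresponding to $G$. Then $\la m, p_G \ra = -g(m)$ whenever $G \subset P_m$. By the definition of $\delta$, the cocycle $(U_G, U_{G'}) \mapsto p_{G'} - p_G$ represents $\tilde{\psi}(\omega_g)$.

For $g = h$, the vector field $y \mapsto p_G - y$ is tangent to the facets meeting $U_G$, and it has the same form after projection to $N_\bR/\bR v$. So it is a flat section over $U_G \cap B_0$, and the cocycle represents $c_B$.

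For any $g$, the $d$-th power of the cocycle takes the value
\[
(p_{G_1} - p_{G_0}) \wedge \cdots \wedge (p_{G_d} - p_{G_{d-1}})
\]
on a full flag $G_0 \prec \cdots \prec G_d$. This is $d!$ times the oriented lattice volume of the corresponding simplex of $\partial P^g$. That simplex has the same orientation as the one in $\partial P$, as one sees by deforming $g$ linearly to $h$. Summing over the flags gives
\[
\int_B \tilde{\psi}(\omega_g)^d = d! \sum_{m \in A} \operatorname{vol}(P^g_m) = \sum_{m \in A} \int_{D_m} \omega_g^d = \int_Y \omega_g^d.
\]
The $d$-th powers of ample classes span $H^{2d}(X, \bR)$, so the lemma follows.
\end{proof}

It remains to find the kernel of $\tilde{\psi}$. Until the end of the proof of Lemma \ref{lm:vanish}, we use real coefficients and write $N$ for $N_\bR$.

Let $S$ be the ring of continuous piecewise polynomial functions on $\Sigmav$, graded by polynomial degree. It is the Stanley--Reisner ring in the variables $x_m$. One has $H^{2j}(X, \bR) = (S/NS)^j$, and $\varphi = \sum_m x_m$ represents $[Y]$. Let $\Phi$ be the fan of cones over the proper faces of $\Delta$, on which $\varphi$ is strictly convex. For $\eta \in \Phi$, let $S_\eta$ be the ring of piecewise polynomial functions on the subdivision of $\eta$ given by $\Sigmav$.

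\begin{lemma}\label{lm:weight}
The spaces $S$ and $S_\eta$ have a second grading, called weight, which is preserved by restrictions. Constants have weight $0$, multiplication by $\varphi$ or by an element of $N$ raises the weight by $2$, and the following hold.
\begin{enumerate}
\item $S_\eta$ is free over the polynomial functions on $\eta$, with a bihomogeneous basis of weights at most $\dim \eta$.
\item Multiplication by $\varphi$ is injective on the part of $S/NS$ of weights at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We quote three standard results \cite{BBFK02, BL03, Kar04}, collected in \cite[Sections 2.2 and 2.4]{Kar19}. They concern the intersection cohomology sheaves $\cL^\zeta$ $(\zeta \in \Phi)$, which are graded modules over the sheaf of polynomial functions on $\Phi$.
\begin{itemize}
\item (Decomposition theorem) The sheaf $\eta \mapsto S_\eta$, whose module of global sections is $S$, is a finite direct sum of shifted copies of the $\cL^\zeta$.
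\item (Degree bound) The stalk $\cL^\zeta_\eta$ is zero unless $\zeta \subset \eta$. In that case it is free, with generators in degrees $j$ such that $2j \leq \dim \eta - \dim \zeta$.
\item (Hard Lefschetz theorem) Multiplication by $\varphi$ is injective on $\cL^\zeta(\Phi)/N\cL^\zeta(\Phi)$ in the degrees $j$ such that $2j < d + 1 - \dim \zeta$.
\end{itemize}
Fix a decomposition. To an element of a copy of $\cL^\zeta$ whose degree before shifting is $j$, assign the weight $2j + \dim \zeta$. The constants lie in the single, unshifted copy of $\cL^{\{0\}}$, because the other summands vanish at the origin. All the assertions follow.
\end{proof}

Let $E$ be a vector space and $R$ a graded $\Sym E$-module. We write $K(E, R) = \Wedge^\bullet E \otimes R$ for the Koszul complex, with differential $\partial$ determined by $\partial(n \otimes r) = 1 \otimes nr$. Elements of $E$ have degree $1$ and weight $2$, so $\partial$ preserves the total degree, and the weight when $R$ has one. The part $K^{(k)}(E, R)$ of total degree $k$ has the term $\Wedge^{k-j} E \otimes R^j$ in cohomological degree $j$. We use the elementary fact that
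\begin{equation}\label{eq:koszul}
R = \Sym(E/E') \otimes R_0 \quad \Longrightarrow \quad H(K(E, R)) = \Wedge^\bullet E' \otimes R_0.
\end{equation}
A bar denotes reduction modulo $\varphi$.

\begin{lemma}\label{lm:vanish}
If $\alpha \in H^{2i}(X, \bR)$ and $[Y] \cup \alpha = 0$, then $\tilde{\psi}(\alpha) = 0$ in $H^i(B, \iota_\ast \Wedge^i \cT_\bR)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:weight}.2, we may assume that $\alpha$ is represented by a bihomogeneous $a \in S^i$ of weight at least $d + 1$. In particular, $i \geq 1$. Since $\varphi a \in NS$, there is a bihomogeneous element
\[
z \in N \otimes S^i \quad \text{of weight at least } d + 3, \quad \text{with } \partial z = \varphi a.
\]
We show that $z$ determines $\tilde{\psi}(\alpha)$ through a complex in which it is a coboundary.

\medskip\noindent
\emph{Step 1: recovering $\tilde{\psi}(\alpha)$ from $z$.}
Let $\cS$ be the symmetric algebra of the sheaf $\bigoplus_m \bR_{P_m}$. Its stalk at $b$ is $\bR[x_m : m \in \sigma(b)]$, and $S$ maps to its global sections. By \eqref{eq:koszul}, the complex $K^{(i)}(N, \cS)$ resolves $\Wedge^i \Lambda$. So $a$, which is a global cocycle of it, has a class $[a] \in H^i(B, \Wedge^i \Lambda)$. For $i = 1$ this resolution is \eqref{eq:ses}, and the product on $K(N, \cS)$ extends the wedge product. Hence $[a]$ maps to $\pm \tilde{\psi}(\alpha)$, with a sign depending only on $i$.

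Similarly, $K^{(i+1)}(N, \bar{\cS})$ resolves $\Wedge^{i+1} \Lambda'$, where $\Lambda'_b$ consists of the $n \in N$ for which $\la m, n \ra$ is independent of $m \in \sigma(b)$. The cocycle $z$ has a class $[z] \in H^i(B, \Wedge^{i+1} \Lambda')$. Consider the exact sequence
\[
0 \to K^{(i)}(N, \cS)[-1] \xrightarrow{\ \varphi\ } K^{(i+1)}(N, \cS) \to K^{(i+1)}(N, \bar{\cS}) \to 0.
\]
Its connecting morphism sends $[z]$ to $\pm [a]$. Its source and target are resolutions, so it is a map of sheaves $\Wedge^{i+1} \Lambda' \to \Wedge^i \Lambda$. At $b$ we have
\begin{equation}\label{eq:del}
\partial \xi = \sum_{m \in \sigma(b)} (m \ctr \xi) \otimes x_m \qquad (\xi \in \Wedge^{i+1} N).
\end{equation}
So up to sign this map is $\xi \mapsto \partial \xi / \varphi = m \ctr \xi$, for any $m \in \sigma(b)$.

The contraction extends to a larger sheaf. Define $\cG \subset \Wedge^{i+1} N$ by
\[
\cG_b := \{ \xi \mid \text{for each } v \in \mu(b), \text{ the class of } m \ctr \xi \text{ in } \Wedge^i(N/v) \text{ is independent of } m \in \sigma(b) \}.
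\]
A local section $\xi$ of $\cG$ gives a constant polyvector field $m \ctr \xi$ on each facet $P_m$. These fields glue to a parallel one on each chart $W_w \subset Z_{v(w)}$, by the condition defining $\cG$. We obtain a map $\cG \to \iota_\ast \Wedge^i \cT_\bR$ that extends the contraction on $\Wedge^{i+1} \Lambda'$. It therefore suffices to show that $[z]$ vanishes in $H^i(B, \cG)$.

\medskip\noindent
\emph{Step 2: a resolution of $\cG$.}
Let $\mu$ run over the nonempty sets of generators of $\Sigma$ such that $Z_\mu := \bigcap_{v \in \mu} Z_v$ is nonempty. Write $N/\mu$ for the quotient by the span of $\mu$. By \eqref{eq:dual}, every $v \in \mu$ acts on $\cS|_{Z_\mu}$ as $-\varphi$, so $N/\mu$ acts on $\bar{\cS}|_{Z_\mu}$. Let $\cC_\mu$ be the part of $K^{(i+1)}(N/\mu, \bar{\cS}|_{Z_\mu})$ in positive cohomological degrees, extended by zero to $B$. There are natural maps $\cC_\mu \to \cC_{\mu'}$ for $\mu \subset \mu'$. Form the total complex of the \v{C}ech complex
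\begin{equation}\label{eq:cech}
\bigoplus_{|\mu| = 1} \cC_\mu \to \bigoplus_{|\mu| = 2} \cC_\mu \to \cdots,
\end{equation}
with $\cC_\mu$ shifted upward by $|\mu| - 1$. Add the constant sheaf $\Wedge^{i+1} N$ in degree $0$, with differential $\xi \mapsto (\partial \xi \bmod v)_v$, and call the resulting complex $\cC$. By \eqref{eq:del}, its cohomology sheaf in degree $0$ is $\cG$. The identity in degree $0$ and the restrictions to the $Z_v$ in positive degrees define a map of complexes
\[
\rho \colon K^{(i+1)}(N, \bar{\cS}) \to \cC.
\]

We claim that $\cC$ is exact in positive degrees. Fix $b \in B$ and a complement $N'$ to the span of $\mu(b)$. The elements of $\mu(b)$ are independent and act by zero on $\bar{\cS}_b$. So the stalks of both complexes split into summands indexed by the monomials $v_J = \bigwedge_{v \in J} v$ for $J \subset \mu(b)$. The monomial $v_J$ survives in $\Wedge^\bullet(N/\mu)$ exactly when $\mu \cap J = \emptyset$. Hence the summand of \eqref{eq:cech} indexed by $J$ is the tensor product of two complexes: the positive part of $v_J \wedge K^{(i+1-|J|)}(N', \bar{\cS}_b)$, and the cochain complex of the simplex with vertex set $\mu(b) \setminus J$.

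If this simplex is nonempty, then $\rho$ is a quasi-isomorphism on the summand, and the source of $\rho$ is exact in positive degrees. If it is empty, then the summand of $\cC_b$ lies in degree $0$. This proves the claim. So $\cC$ resolves $\cG$, and the image of $[z]$ in $H^i(B, \cG)$ is the class of $\rho(z)$.

\medskip\noindent
\emph{Step 3: $\rho(z)$ is a coboundary.}
Let $\mu^\ast \in \Phi$ be the cone on which $v = -\varphi$ for all $v \in \mu$. By \eqref{eq:dual}, it contains $\sigma(b)$ for every $b \in Z_\mu$, and in particular it is nonzero. Let $C_\mu$ be the part of $K^{(i+1)}(N/\mu, \bar{S}_{\mu^\ast})$ in positive cohomological degrees, and let $C$ be the total complex formed from the $C_\mu$ as in \eqref{eq:cech}. It is graded by weight and maps to $\Gamma(B, \cC)$. The element $\rho(z)$ is the image of a cocycle of $C$, namely the family of restrictions of $z$. So it suffices to show that $H^i(C)$ has weights at most $d + 2$.

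Put $s := |\mu|$ and $e := \dim \mu^\ast$. The terms of $C_\mu$ that lie in degree $i$ of $C$ have exterior degree $s$. We bound the weights of the cohomology of $C_\mu$ there, which in turn bounds those of $H^i(C)$. By Lemma \ref{lm:weight}.1,
\[
\bar{S}_{\mu^\ast} = \Sym\bigl((N/\mu)/E'\bigr) \otimes R_0, \qquad E' := \bigl((\mu^\ast)^\perp + \operatorname{span} \mu\bigr)/\operatorname{span} \mu,
\]
where $R_0$ has weights at most $e$. All elements of $\mu$ restrict to the same nonzero function on $\mu^\ast$, so $\dim E' = d + 2 - e - s$. By \eqref{eq:koszul}, the cohomology of $C_\mu$ in exterior degree $s$ has two contributions.
\begin{itemize}
\item The first comes from $\Wedge^s E' \otimes R_0$. It vanishes unless $s \leq d + 2 - e - s$, so its weights are at most $2s + e \leq d + 2$.
\item The second is a quotient of $\Wedge^{s+1}(N/\mu)$, and arises from discarding cohomological degree $0$. It vanishes unless $s + 1 \leq d + 1 - s$, so its weight is $2s + 2 \leq d + 2$.
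\end{itemize}
Since $z$ has weight at least $d + 3$, the cocycle $\rho(z)$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The kernel of $H^\bullet(X, \bC) \to H^\bullet(Y, \bC)$ is the annihilator of $[Y]$ \cite[Theorem 5.1]{Mav03}. As $H^\bullet(X, \bZ)$ is torsion-free, this gives
\[
H^\bullet_{\amb, \mathrm{f}}(Y, \bZ) = H^\bullet(X, \bZ)/\Ann[Y].
\]
The sheaves $\iota_\ast \Wedge^i \cT_\bZ$ are constructible and $B$ is compact, so a class is torsion exactly when it vanishes with real coefficients. By Lemma \ref{lm:vanish}, $\tilde{\psi}$ therefore descends to a homomorphism $\psi$ as in the statement. Lemma \ref{lm:volume} gives the formulas for $c_B$ and $\int_B$.

If $\tilde{\psi}(\alpha)$ is torsion, then $\int_X [Y] \cup \alpha \cup \beta = \int_B \tilde{\psi}(\alpha) \tilde{\psi}(\beta) = 0$ for every $\beta$ of complementary degree. Poincar\'e duality on $X$ gives $[Y] \cup \alpha = 0$. Hence $\psi$ is injective.
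\end{proof}

\begin{remark}
The fan $\Sigma$ enters only through \eqref{eq:dual}. So Theorem \ref{th:1} holds whenever $\Sigma$ is simplicial, even if it is not unimodular.
\end{remark}

The following example is not used in the proofs. It shows that the torsion in Theorem \ref{th:1} must be divided out.

\begin{example}\label{eg:torsion}
Let $N_0 \subset \bZ^4$ be the lattice of vectors with even coordinate sum, and put
\[
Q_0 := \{ (x, t) \in [-1, 1]^3 \times \bR \mid \|x\|_1 - 2 \leq t \leq 1 \}.
\]
Its vertices are the points $(x, \|x\|_1 - 2)$ with $x \in \{0, \pm 1\}^3$. Its polar has the vertices $\pm e_1, \pm e_2, \pm e_3$, $m_0 := -e_4$ and $(\pm\frac12, \pm\frac12, \pm\frac12, \frac12)$, so $Q_0$ is reflexive. The facets of the polar are a unit cube, six square pyramids, twelve tetrahedra, and eight bipyramids with apex $m_0$. Pulling its vertices, with $m_0$ first, gives the fan of a smooth projective toric variety $X_0$.

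The boundary of $Q_0$ also has a unimodular triangulation. Triangulate the eight lower facets, which are unit cubes, by pulling. Cone each facet $x_j = \pm 1$ from the point $(\pm e_j, 1)$. Cut the top cube into the four quarters of the octahedron on these six points, and one tetrahedron at each of its vertices and edges.

Let $u_1, u_2, u_3$ generate the rays of the fan of $\bP^2$. Let $X$ be the $X_0$-bundle over $\bP^2$ whose rays are generated by the $(m, 0)$, for the generators $m$ of the fan of $X_0$, and by the $(m_0, u_j)$. Its anticanonical class is nef, with polytope
\[
\Deltav = \{ (x, t, y) \in Q_0 \times \bR^2 \mid \la u_j, y \ra \geq t - 1 \text{ for } j = 1, 2, 3 \}.
\]
This arises from $Q_0$ by twice taking the region between the graphs of two integral affine functions. So it has a unimodular triangulation by the chimney lemma of \cite{HPPS21}, and we are in the setting of Section \ref{sc:intro} with $d = 5$.

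The divisor $D = D_{(m_0, 0)}$ is $D_{m_0} \times \bP^2$, and the corresponding face of $\Deltav$ is the top cube of $Q_0$ times $\{0\}$. Hence $Y \cap D = T \times \bP^2$ for general $Y$, where $T$ is the quotient of an invariant $(2,2,2)$ surface in $(\bP^1)^3$ by the simultaneous change of signs. This is an Enriques surface, so $c_1(T)$ has order $2$. Let $\ell$ be the hyperplane class of $\bP^2$. Adjunction gives $D|_{Y \cap D} = c_1(T) - 3\ell$. Thus $D(D + 3\ell)|_Y$ is the pushforward of $c_1(T)$, and it is killed by $2$. It is nonzero, because its restriction to $T \times \bP^2$ is $c_1(T) \ell \neq 0$. So $H^4_\amb(Y, \bZ)$ has torsion.
\end{example}

\section{Logarithmic Hodge theory}\label{sc:log}

The Kato--Nakayama space of the standard log point is a circle with the sheaf of rings $\bC[\log q]$. A PLH on it is a local system of lattices with a pairing and a filtration of its $\bC[\log q]$-span, subject to the axioms of \cite[Definition 2.4.7]{KU09}. Monodromy means the continuation $\log q \mapsto \log q + \tpi$.

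A variation of polarized Hodge structure with unipotent monodromy on a punctured disk extends to an LVPH, whose restriction to the origin is a PLH \cite[Section 2.5.15]{KU09}. The extension is obtained by adjoining $\log q$ to Deligne's canonical extension and its Hodge filtration.

We need only the following case. Suppose that the Hodge bundle is $\cO \otimes H$, with constant filtration $F^p$ and constant pairing. Suppose that the integral flat sections are
\begin{equation}\label{eq:normal}
U(q) \exp(-\nu \log q) \gamma \qquad (\gamma \in H_0),
\end{equation}
where $H_0 \subset H$ is a lattice, $\nu$ is nilpotent, and $U$ is holomorphic at $0$ with $U(0) = \mathrm{id}$. Then the sections $U(q) \gamma$ generate the canonical extension, which is therefore $\cO \otimes H$. The restriction to the origin is obtained by setting $q = 0$ and keeping $\log q$. It is the local system $\exp(-\nu \log q) H_0 \subset \bC[\log q] \otimes H$, with the given pairing and the filtration $\bC[\log q] \otimes F^p$.

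\section{Mirror symmetry for Calabi--Yau hypersurfaces}\label{sc:mirror}

For general $a \in (\bC^\times)^A$, let $V_a$ be the closure of $\{ \sum_{m \in A} a_m x^m = 1 \}$ in the toric manifold of $\Sigma$. The \emph{residual B-model variation} has as its fiber the image of the Poincar\'e residue map in $H^d(V_a, \bC)$. It carries the Hodge filtration, the pairing $(-1)^{d(d-1)/2} \int_{V_a}$, and the lattice of vanishing cycles \cite[Definitions 6.5 and 6.7]{Iri11}.

The \emph{ambient A-model variation} is the trivial bundle with fiber $H := H^\bullet_\amb(Y, \bC)$ over a region of $H^2_\amb(Y, \bC)$, equipped with the Dubrovin connection \cite[Definitions 6.2 and 6.3]{Iri11}. Its filtration and pairing are
\[
F^p = H^{\leq 2(d-p)}_\amb(Y, \bC), \qquad Q_A(\alpha, \beta) = (\tpi)^d \int_Y \bigl((-1)^{\deg/2} \alpha\bigr) \cup \beta.
\]
Its integral flat sections are $L_Y(\tau) \gamma$, where $\gamma$ lies in the lattice \eqref{eq:lattice} and $L_Y$ is the fundamental solution.

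For a curve class $C$ on $X$, put $a^C := \prod_m a_m^{D_m \cdot C}$. The fundamental solution and the mirror map $\varsigma$ have the form
\begin{equation}\label{eq:asymp}
L_Y(\tau) = \bigl(\mathrm{id} + O(e^{\la \tau, C \ra})\bigr) e^{-\tau}, \qquad \varsigma(a) = \sum_{m \in A} (\log a_m) D_m + O(a^C).
\end{equation}
Here $O(\cdot)$ denotes a convergent series in the indicated monomials, with $C$ ranging over the nonzero effective classes.

\begin{theorem}[{\cite[Theorem 6.9]{Iri11}}]\label{th:iritani}
Near the large radius limit, where $a^C \to 0$ for all nonzero effective $C$, the residual B-model variation is isomorphic to the pullback by $\varsigma$ of the ambient A-model variation. The isomorphism respects the connections, filtrations, pairings and lattices.
\end{theorem}

\section{Tropical periods and logarithmic Hodge theory}\label{sc:periods}

\begin{proof}[Proof of Theorem \ref{th:2}]
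The hypersurface $V_q$ is $V_{a(q)}$ with
\[
a_m(q) = -k_m(q)/k_0(q) = \lambda_m q^{h(m)} (1 + O(q)).
\]
The class $\omega_h$ is ample. So for every nonzero effective $C$, the function $a(q)^C$ is holomorphic and vanishes at $q = 0$, to order $\omega_h \cdot C$. Hence Theorem \ref{th:iritani} applies for small $q \neq 0$. Put $\vartheta := \sum_m (\log \lambda_m) D_m$. By \eqref{eq:asymp},
\[
L_Y(\varsigma(a(q))) = U(q) \exp(-\omega_h \log q - \vartheta),
\]
where $U$ is holomorphic and $U(0) = \mathrm{id}$. This is the form \eqref{eq:normal}, with $\nu = \omega_h$ and $H_0 = e^{-\vartheta} H_{A, \bZ}$. The PLH at the origin is therefore
\[
\bigl( \exp(-\omega_h \log q - \vartheta) H_{A, \bZ},\ Q_A,\ \bC[\log q] \otimes F^\bullet \bigr).
\]
By Theorem \ref{th:1}, $\psi \otimes \bC \colon H \to H_\psi$ is an isomorphism of graded rings that takes $\omega_h$ to $c_B$ and $Q_A$ to $Q$. By definition it takes $\vartheta$ to $\theta_f$ and $H_{A, \bZ}$ to $H_{\psi, \bZ}$. So it takes this PLH to the tropical period of $B$ with twist $\theta_f$.
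\end{proof}

\begin{remark}\label{rm:twist}
As the $\lambda_m$ vary with $h$ fixed, $\theta_f$ takes every value in the nonzero space $H^1_\psi$. Thus the tropical period is a PLH for every twist, including $\theta = 0$.

Suppose that the tropical periods with twists $\theta$ and $0$ are isomorphic. Specializing to $\log q = 0$ and comparing $\mathscr{F}^d$ gives an automorphism of the lattice $H_{\psi, \bZ}$ that takes the line $\bC \exp(\theta)$ to the line $\bC \cdot 1$. There are countably many such automorphisms, and the line $\bC \exp(\theta)$ determines $\theta$. So this happens for only countably many $\theta$, and the twist cannot be omitted from Theorem \ref{th:2}.
\end{remark}

\end{document}
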